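\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sSet}{\mathbf{sSet}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

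\title{Cofibration Classes of Simplicial Sets and Simplicial Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model structures on simplicial sets whose weak equivalences are the usual ones. We answer two questions of Beke: the cofibrations of such a structure are always monomorphisms, and there is a proper class of such structures. In fact every poset embeds among those that are combinatorial and cartesian. We settle the same questions for simplicial sheaves and presheaves. We then prove that the Kan--Quillen structure is the only cofibrantly generated one in which every object is cofibrant, and that cofibrant generation cannot be omitted. Finally, we characterize the simplicial sets that are fibrant in at least one of these structures, and deduce that no class of cofibrations is minimal.
\end{abstract}

\noindent\textbf{Keywords:} model categories, weak factorization systems, simplicial sets, simplicial sheaves, cofibrant generation

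\noindent\textbf{MSC Classification:} 18N40, 18N50, 55U35, 18A32

\section{Introduction}

Model categories were introduced by Quillen \cite{quillen}. The homotopy theory of a model category depends only on its weak equivalences, while the cofibrations decide which resolutions are used and which functors can be derived. It is therefore useful to have several classes of cofibrations for the same weak equivalences. For simplicial presheaves one has the projective and injective classes, Isaksen's flasque class \cite{isaksen} and Jardine's intermediate classes \cite{jardine-int}. All model structures have been listed on a few categories, such as the category of sets \cite{nine} and the finite total orders \cite{boor}.

The case of simplicial sets was taken up by Beke \cite{beke-fib}. Call the class of cofibrations of a model structure with the usual weak equivalences a \emph{cofibration class}. By iterating barycentric subdivision, Beke found a strictly decreasing sequence of cofibration classes, starting with the monomorphisms. He then asked two questions \cite[Section 1]{beke-fib}.
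\begin{enumerate}
\item[(Q1)] Are there uncountably many cofibration classes of simplicial sets, or even a proper class of them?
\item[(Q2)] Can a cofibration class contain a map that is not a monomorphism?
\end{enumerate}
For simplicial sheaves and presheaves on a site, with the local weak equivalences, he likewise asked whether there is only a set of cofibration classes and whether the monomorphisms form a maximal one. To our knowledge these questions have remained open, and his sequence has been the largest published family for simplicial sets.

In this paper we answer all of these questions. A map of simplicial presheaves is a \emph{local monomorphism} if its sheafification is a monomorphism.

\begin{theorem}[Theorems \ref{thm:mono}, \ref{thm:recognition} and \ref{thm:many}]
Consider simplicial sheaves or simplicial presheaves on a small site, with the local weak equivalences.
\begin{enumerate}
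\item The local monomorphisms form the largest cofibration class. In particular, every cofibration class of simplicial sets or simplicial sheaves consists of monomorphisms.
\item If the topos of sheaves is nontrivial, there is a proper class of pairwise incomparable cofibration classes whose model structures are combinatorial, proper and cartesian. Every poset embeds among the classes with these properties.
\end{enumerate}
\end{theorem}

So neither cofibrant generation nor compatibility with products comes close to determining the Kan--Quillen structure. Requiring every object to be cofibrant does not determine it either. However, the first and last of these conditions together do.

\begin{theorem}[Corollary \ref{cor:unique} and Remark \ref{rem:sharp}]
The Kan--Quillen structure is the only cofibrantly generated model structure on simplicial sets that has the usual weak equivalences and in which every object is cofibrant. There is another such structure, proper and cartesian, that is not cofibrantly generated.
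\end{theorem}

The reason is set-theoretic. A very large simplicial set built from small cells contains simplices whose faces are built independently of one another. We locate such a simplex with Kuratowski's free set argument \cite{kuratowski}, and use it to exhibit each horn inclusion as a retract of a relative cell complex. A related passage from cofibrant generation to higher-dimensional independence appears in the work of Lieberman, Rosick\'y and Vasey \cite{lrv}.

Our last result concerns the small cofibration classes, which are those with many fibrant objects.

\begin{theorem}[Theorem \ref{thm:fibrant} and Corollary \ref{cor:nomin}]
A simplicial set $X$ is fibrant for some cofibration class if and only if the map of countable powers $X^\omega\to(\Ex^\infty X)^\omega$ is a weak equivalence. Every cofibration class of simplicial sets strictly contains another one.
\end{theorem}

\subsection*{Outline of the paper}

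Section \ref{sec:classes} recalls the facts we need about local weak equivalences and properness. It then answers (Q2) and describes the cofibration classes in terms of a single weak factorization system.

In Section \ref{sec:sieves} we start from two examples involving sieves, and modify them to answer (Q1) over an arbitrary site.

Section \ref{sec:unique} proves the uniqueness theorem for the Kan--Quillen structure.

Section \ref{sec:fibrant} characterizes the objects that can be made fibrant and gives examples.

\subsection*{Notation}

We fix a small site and write $\E$ for its topos of sheaves. The letter $\M$ stands for either the category $s\E$ of simplicial sheaves or the category of simplicial presheaves. We write $a\colon\M\to s\E$ for sheafification, which is the identity in the first case, and $\W$ for the local weak equivalences. The one-point site gives the category $\sSet$ with its usual weak equivalences. Simplicial sets are regarded as constant objects of $\M$, and sheaves or presheaves as discrete ones. We write $\Z[X]$ for the free simplicial abelian sheaf on $aX$.

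For a set of maps $I$, the class $\inj(I)$ consists of the maps with the right lifting property against $I$, and $\cof(I)$ of the retracts of relative $I$-cell complexes. Model structures are not required to have functorial factorizations. We work in ZFC, and refer to \cite{hovey,gj} for standard facts on model categories and simplicial sets.

\section{The largest cofibration class}\label{sec:classes}

In this section we first recall the injective model structure and the fact that properness is a property of the weak equivalences. We then use properness to bound every cofibration class from above. This bound leads to a recognition theorem, which we use in the rest of the paper.

\begin{definition}
A \emph{cofibration class} on $\M$ is the class $\C$ of cofibrations of a model structure whose weak equivalences are $\W$. Since $\C$ determines that structure, we may speak of $\C$-fibrant and $\C$-cofibrant objects. We call $\C$ \emph{combinatorial} if $\C=\cof(I)$ for a set $I$. We call it \emph{cartesian} if it contains $\varnothing\to1$ and is closed under pushout products.
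\end{definition}

We use the following results of Joyal, Jardine and van Osdol; see \cite{jardine-pre,jardine-book}.
\begin{itemize}
\item The monomorphisms are the cofibrations of a proper combinatorial model structure on $\M$ with weak equivalences $\W$, called the \emph{injective} structure. It satisfies the pushout product axiom.
\item A map $f$ is in $\W$ if and only if $af$ is. Sectionwise weak equivalences are in $\W$.
\item Maps in $\W$ induce isomorphisms on the integral homology sheaves.
\end{itemize}

The next lemma is a known consequence of Rezk's characterization of properness.

\begin{lemma}[\cite{rezk}]\label{lem:proper}
The model structure of every cofibration class on $\M$ is proper.
\end{lemma}

\begin{proof}
By \cite[Section 2]{rezk}, a model structure is left proper if and only if, for every weak equivalence $w\colon X\to Y$, the Quillen pair $X\backslash\M\rightleftarrows Y\backslash\M$ is a Quillen equivalence. The right adjoint is precomposition with $w$, and it preserves all weak equivalences. So the pair is a Quillen equivalence exactly when this functor induces an equivalence of the localizations at $\W$. That condition involves only $\W$, and it holds for the injective structure. Right properness is dual.
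\end{proof}

\begin{theorem}\label{thm:mono}
Every member of a cofibration class on $\M$ is a local monomorphism.
\end{theorem}

\begin{proof}
Let $i\colon A\to B$ belong to a cofibration class.

We first show that every epimorphism $q\colon A\to A'$ through which $i$ factors is an isomorphism on homology sheaves. For such a $q$ we have $B\sqcup_AA'=B$. Use the injective structure to factor $q$ as a monomorphism $j\colon A\to X$ followed by a map $w\in\W$, and put $P=B\sqcup_AX$. The map $X\to P$ belongs to the given cofibration class, and the pushout of $w$ along it is $P\to B\sqcup_AA'=B$. By Lemma \ref{lem:proper} this pushout is in $\W$. Hence so is its section $B\to P$. It follows that
\[
\Z[X]/\Z[A]\;\cong\;\Z[P]/\Z[B]
\]
is acyclic. Thus $j$ is an isomorphism on homology sheaves, and so is $q=wj$.

We now prove by induction on $n$ that $a(i_n)$ is a monomorphism. Let $r_0,r_1\colon R\to A_n$ be the kernel pair of $i_n$. These maps correspond to two maps $R\times\Delta^n\to A$. Let $q\colon A\to A'$ be their coequalizer. Then $i$ factors through $q$, so the kernel $K$ of the epimorphism $\Z[q]$ is acyclic. As $\Z[-]$ preserves colimits, $K$ is the image of
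\[
\delta=\Z[r_0]-\Z[r_1]\colon\ \Z[R\times\Delta^n]\longrightarrow\Z[A].
\]
If $n>0$, each face operator $d_k$ satisfies $i_{n-1}d_kr_0=i_{n-1}d_kr_1$. By the induction hypothesis, $d_kr_0$ and $d_kr_1$ agree after sheafification. Therefore $\delta$ vanishes on $\Z[R\times\partial\Delta^n]$, which is also true for $n=0$.

So $K$ is a quotient of $\Z[R\times\Delta^n]/\Z[R\times\partial\Delta^n]$, whose normalized complex is concentrated in degree $n$. Normalization is exact, so the normalized complex of $K$ is concentrated in degree $n$ too. Since it is acyclic, it is zero. Hence $K=0$ and $\delta=0$. The map $a(A_n)\to\Z[A_n]$ is a monomorphism, so $a(r_0)=a(r_1)$. These two maps form the kernel pair of $a(i_n)$, which is thus a monomorphism.
\end{proof}

To treat presheaves together with sheaves, we pull factorizations back along sheafification. This is the usual way of lifting a factorization system along a fibration; see \cite[Proposition 6.1]{dofs} for the orthogonal case.

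\begin{lemma}\label{lem:lift}
Let $(\mathcal L,\mathcal R)$ be a weak factorization system on $s\E$. Every map $f\colon X\to Y$ in $\M$ factors as $f=p'j'$, where $aj'\in\mathcal L$, $ap'\in\mathcal R$, and $p'$ has the right lifting property against all maps $c$ with $ac\in\mathcal L$.
\end{lemma}

\begin{proof}
Factor $af$ as $j\colon aX\to Z$ in $\mathcal L$ followed by $p\colon Z\to aY$ in $\mathcal R$. Let $p'\colon Y\times_{aY}Z\to Y$ be the projection and $j'$ the induced map from $X$. Since $a$ is left exact, $aj'\cong j$ and $ap'\cong p$. By adjunction $p$ has the stated lifting property in $\M$, and hence so does its pullback $p'$.
\end{proof}

The sufficiency part of the next theorem follows Jardine's construction of intermediate model structures \cite{jardine-int}. Theorem \ref{thm:mono} shows that this construction accounts for all cofibration classes.

\begin{theorem}\label{thm:recognition}
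A class $\C$ of maps in $\M$ is a cofibration class if and only if it consists of local monomorphisms and is the left class of a weak factorization system $(\C,\T)$ with $\T\subseteq\W$. The local monomorphisms form the largest cofibration class.

If a cofibration class is combinatorial, its model structure is cofibrantly generated. If it is cartesian, its model structure is monoidal for the cartesian product.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:mono}. Suppose that they hold, and let $\F$ consist of the maps with the right lifting property against $\C\cap\W$. Note that $\T\subseteq\F\cap\W$.

Apply Lemma \ref{lem:lift} to the injective trivial cofibrations and fibrations. It factors any map as $pj$, where $j\in\W$ and $p$ lifts against all local monomorphisms in $\W$. In particular $p\in\F$. Write $j=tc$ with $c\in\C$ and $t\in\T$. Then $c\in\C\cap\W$ and $pt\in\F$. By the retract argument, $(\C\cap\W,\F)$ is a weak factorization system. If $f\in\F\cap\W$, write $f=tc$ with $c\in\C$ and $t\in\T$. Then $c\in\W$, so $f$ is a retract of $t$. Thus $\T=\F\cap\W$, and we have a model structure.

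Next apply Lemma \ref{lem:lift} to the monomorphisms and the injective trivial fibrations. It factors any map as a local monomorphism followed by a map in $\W$ that lifts against all local monomorphisms. By the retract argument, the local monomorphisms are the left class of a weak factorization system whose right class lies in $\W$. So they form a cofibration class.

For the last two claims, observe that $\C\cap\W$ consists of those maps in $\C$ whose sheafification is an injective trivial cofibration. Sheafification preserves colimits and finite products. This gives the pushout product axiom when $\C$ is cartesian. It also shows that $\C\cap\W$ is closed under pushouts and transfinite composition. The class $\W$ satisfies the solution set condition, being the class of weak equivalences of a combinatorial model category \cite[Section A.2.6]{htt}. These are the hypotheses under which Smith's theorem \cite[Theorem 1.7]{beke-sheaf} makes the structure cofibrantly generated when $\C=\cof(I)$.
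\end{proof}

\begin{corollary}\label{cor:largest}
On simplicial sheaves, the monomorphisms form the largest cofibration class. In particular, a Kan fibration of simplicial sets is a fibration for every cofibration class. On simplicial presheaves, the monomorphisms form a maximal cofibration class if and only if the topology is trivial.
\end{corollary}

\begin{proof}
Only the last statement needs comment. If the topology is trivial, local monomorphisms are monomorphisms. Otherwise some representable presheaf $h$ has a proper covering sieve $R$. Then $h\sqcup_Rh\to h$ is a local monomorphism that is not a monomorphism.
\end{proof}

\section{Cofibration classes from sieves}\label{sec:sieves}

In this section we construct cofibration classes in which a cell can add a simplex only together with its last vertex. Two examples in $\sSet$ come first. We then use this restriction to control the loops in a cofibrant object, which gives a proper class of examples over any nontrivial topos.

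\subsection{Motivating examples}

\begin{definition}
A simplicial subset $A\subseteq B$ is a \emph{sieve} if every simplex of $B$ whose last vertex lies in $A$ belongs to $A$.
\end{definition}

Sieve inclusions are clearly closed under composition, pullback and retracts. They are also closed under pushout products. Indeed, if the last vertex of a simplex lies in a union of sieves, then the whole simplex lies in one of them. A down-set $P'$ in a poset $P$ gives a sieve of nerves $NP'\subseteq NP$.

\begin{example}[Beke \cite{beke-fib}]\label{ex:beke}
The maps $\Sd\partial\Delta^n\to\Sd\Delta^n$ are nerves of inclusions of down-sets in finite posets. A map $p$ has the right lifting property against them exactly when $\Ex p$ is a trivial Kan fibration, and then $p$ is a weak equivalence. So they generate a cofibration class.
\end{example}

Taking all sieve inclusions gives a second example.

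\begin{proposition}\label{prop:sieves}
The sieve inclusions form a cartesian cofibration class on $\sSet$. Every object is cofibrant for this class, and the class does not contain $\{1\}\to\Delta^1$.
\end{proposition}

\begin{proof}
Given $f\colon X\to Y$, let an $n$-simplex of $Z$ consist of a map $y\colon\Delta^n\to Y$, a sieve $D\subseteq\Delta^n$, and a lift $D\to X$ of $y|_D$. (This is the relative join $X\star_YY$ of \cite{kerodon}.) A map $B\to Z$ is then the same as a map $B\to Y$ together with a sieve of $B$ and a lift to $X$ over that sieve.

The simplices with $D=\Delta^n$ form a copy of $X$. This is a sieve of $Z$, because a sieve of $\Delta^n$ that contains the last vertex is all of $\Delta^n$. The projection $Z\to Y$ has the right lifting property against every sieve inclusion $A\subseteq B$, because a sieve of $A$ is also a sieve of $B$. By the retract argument, the sieve inclusions are the left class of a weak factorization system. Its right class lies in $\W$ by Example \ref{ex:beke}, so Theorem \ref{thm:recognition} applies. Finally, $\varnothing\subseteq B$ is always a sieve, and $\{1\}\subseteq\Delta^1$ is not.
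\end{proof}

\begin{remark}
Reversing the order of the vertices gives the cofibration class of cosieve inclusions. A map in both classes is the inclusion of a union of components. But every cofibration class contains a map $\partial\Delta^1\to J$ with $J$ connected. So these two classes have no common lower bound among the cofibration classes.
\end{remark}

\subsection{A proper class of examples}

We return to a general $\M$, and assume that $\E$ is nontrivial, so that its terminal object is not initial.

\begin{construction}\label{con:IS}
Let $\mu$ be the number of subobjects of $1$ in $\E$. Let $\Lambda$ be the class of infinite cardinals $\lambda$ with $\lambda^\mu=\lambda$. It is a proper class, since it contains $2^\theta$ for every infinite $\theta\ge\mu$. For $\sSet$ it contains all infinite cardinals. Write $\Alt(\lambda)$ for the group of finitely supported even permutations of $\lambda$. This is a simple group of cardinality $\lambda$.

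For a set $S\subseteq\Lambda$, let $I_S$ be the set of maps
\[
U\times BG\times NP'\longrightarrow U\times BG\times NP,
\]
taken up to isomorphism, where
\begin{itemize}
\item $U$ is a finite product of representables, sheafified if $\M=s\E$;
\item $G$ is a finite product of groups $\Alt(\lambda)$ with $\lambda\in S$, and $BG$ is its nerve;
\item $P'$ is a down-set in a finite poset $P$.
\end{itemize}
Empty products are allowed. We put $\C_S=\cof(I_S)$.
\end{construction}

For a simplicial sheaf $X$, let $X^\flat\subseteq X$ be the subobject of simplices all of whose vertices are equal. This is functorial in $X$, and it is defined in each degree by a finite limit.

\begin{lemma}\label{lem:flat}
If $X$ is an $I_S$-cell complex in $s\E$, then $X^\flat$ is a coproduct of objects $U\times BG$, with $U$ and $G$ as in Construction \ref{con:IS}.
\end{lemma}

\begin{proof}
Let $X'$ be obtained from $X$ by attaching a cell $U\times BG\times NP$. Then $X'_n$ is the coproduct of $X_n$ and one copy of $U\times G^n$ for each chain $p_0\le\dots\le p_n$ with $p_n\notin P'$. On such a copy, the $k$th vertex lies in $X_0$ if $p_k\in P'$. Otherwise it lies in the summand $U\times\{p_k\}$ of $X'_0$. Coproducts in $\E$ are disjoint and stable under pullback, so only the constant chains contribute to $(X')^\flat$. Thus
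\[
(X')^\flat\;\cong\;X^\flat\sqcup\coprod_{p\in P\setminus P'}U\times BG .
\]
The lemma follows by transfinite induction, since $(-)^\flat$ preserves filtered colimits.
\end{proof}

\begin{theorem}\label{thm:many}
For every set $S\subseteq\Lambda$, the class $\C_S$ is a combinatorial cartesian cofibration class on $\M$. For $\kappa\in\Lambda$, the object $B\Alt(\kappa)$ is $\C_S$-cofibrant if and only if $\kappa\in S$. Consequently
\[
\C_S\subseteq\C_{S'}\quad\Longleftrightarrow\quad S\subseteq S'.
\]
In particular, the classes $\C_{\{\kappa\}}$ are pairwise incomparable, and every poset embeds among the classes $\C_S$.
\end{theorem}

\begin{proof}
The maps in $I_S$ are monomorphisms. Take $G$ trivial and $U$ representable. Example \ref{ex:beke} then shows that the maps in $\inj(I_S)$ are sectionwise weak equivalences. So $\C_S$ is a cofibration class by Theorem \ref{thm:recognition}.

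The set $I_S$ contains $\varnothing\to1$. It is closed under pushout products up to isomorphism, because
\[
(NP'\times NQ)\cup(NP\times NQ')=N\bigl((P'\times Q)\cup(P\times Q')\bigr)
\]
for down-sets $P'\subseteq P$ and $Q'\subseteq Q$. Hence $\C_S$ is cartesian.

Put $H=\Alt(\kappa)$. If $\kappa\in S$, then $\varnothing\to BH$ is in $I_S$. Conversely, suppose that $BH$ is a retract of an $I_S$-cell complex. After sheafifying, we may assume that $\M=s\E$. Since $(BH)^\flat=BH$, Lemma \ref{lem:flat} gives maps
\[
BH\xrightarrow{\ s\ }\coprod_vU_v\times BG_v\xrightarrow{\ r\ }BH,\qquad rs=\id .
\]
On vertices, $s$ is a map $1\to\coprod_vU_v$. For some $v$, the preimage $V\subseteq1$ of $U_v$ is not initial. Let $t\colon V\to U_v$ be the restricted map, and put $G=G_v$. Over $V$, the map $s$ has first component $t$ and a second component $V\times BH\to BG$. We also have $r\circ(t\times\id)\colon V\times BG\to BH$. These two maps are the nerves of homomorphisms of constant groups in the topos $\E/V$,
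\[
H\xrightarrow{\ \sigma\ }G\xrightarrow{\ \rho\ }H,\qquad\rho\sigma=\id .
\]

We claim that if $\lambda<\lambda'$ in $\Lambda$, then every homomorphism $\Alt(\lambda')\to\Alt(\lambda)$ of constant groups in $\E/V$ is trivial. It corresponds to an ordinary homomorphism from $\Alt(\lambda')$ to the group $\Gamma=\Hom_\E(V,\Alt(\lambda))$. An element of $\Gamma$ is a decomposition of $V$ as a coproduct indexed by $\Alt(\lambda)$. It is determined by the partial function, on the subobjects of $1$, that sends each non-initial summand to its index. Therefore $|\Gamma|\le\lambda^\mu=\lambda$. The claim follows because $\Alt(\lambda')$ is simple and has larger cardinality.

Write $G=\prod_i\Alt(\lambda_i)$. Let $\sigma_i$ be the components of $\sigma$, and $\rho_i$ the restrictions of $\rho$ to the factors. Then $\rho\sigma$ is the pointwise product of the maps $\rho_i\sigma_i$. By the claim, $\sigma_i$ is trivial if $\lambda_i<\kappa$, and $\rho_i$ is trivial if $\lambda_i>\kappa$. The identity of $H$ in $\E/V$ is not trivial, since $V$ is not initial. So some $\lambda_i$ equals $\kappa$, and $\kappa\in S$.

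The remaining assertions follow. For the last one, embed the given poset in its power set by taking principal down-sets, and identify its elements with distinct members of $\Lambda$.
\end{proof}

\section{Uniqueness of the Kan--Quillen model structure}\label{sec:unique}

In this section we work in $\sSet$. Proposition \ref{prop:sieves} gave a cofibration class for which every object is cofibrant, and Theorem \ref{thm:many} gave many combinatorial ones. We show that only the monomorphisms have both properties. The main step is a statement about sets of monomorphisms that does not involve weak equivalences.

We need two standard lemmas. The first is the counting argument behind Kuratowski's free set theorem \cite{kuratowski}. For a tuple $x=(x_0,\dots,x_n)$, we write $d_ix$ for the tuple obtained by omitting $x_i$.

\begin{lemma}\label{lem:free}
Let $\lambda$ be an infinite cardinal, and let $V_0,\dots,V_n$ be sets with $\lambda<|V_0|<\dots<|V_n|$. For each $i$ and each $y\in\prod_{j\ne i}V_j$, let $F_i(y)\subseteq V_i$ have cardinality at most $\lambda$. Then some $x\in\prod_jV_j$ satisfies $x_i\notin F_i(d_ix)$ for all $i$.
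\end{lemma}

\begin{proof}
We choose $x_n,x_{n-1},\dots,x_0$ in this order. Suppose that $x_{i+1},\dots,x_n$ have been chosen. The union of the sets $F_i(y)$, over all $y$ that end in these entries, has cardinality at most $\lambda\cdot|V_0|\cdots|V_{i-1}|<|V_i|$. Choose $x_i$ outside this union.
\end{proof}

The second lemma is an elementary case of the theory of subcomplexes of cell complexes; compare \cite{mrv}. The cardinality of a simplicial set is the number of its simplices.

\begin{lemma}\label{lem:sub}
Let $I$ be a set of monomorphisms whose codomains have cardinality at most an infinite cardinal $\lambda$, and let $X$ be an $I$-cell complex. There is a family of simplicial subsets of $X$, called \emph{subcomplexes}, with the following properties.
\begin{enumerate}
\item A union of subcomplexes is a subcomplex.
\item Every simplex lies in a subcomplex of cardinality at most $\lambda$.
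\item The inclusion of any subcomplex in $X$ belongs to $\cof(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X$ as the union of a continuous chain $(X_\alpha)$ with $X_0=\varnothing$ and $X_{\alpha+1}=X_\alpha\sqcup_{A_\alpha}B_\alpha$, where $A_\alpha\to B_\alpha$ is in $I$. Let $\chi_\alpha\colon B_\alpha\to X$ be the characteristic map. It sends the simplices of $B_\alpha\setminus A_\alpha$ bijectively onto the set $e_\alpha=X_{\alpha+1}\setminus X_\alpha$. The sets $e_\alpha$ partition the simplices of $X$.

For a set $D$ of indices, put $X_D=\bigcup_{\alpha\in D}e_\alpha$. Call $D$ closed if $\chi_\alpha(A_\alpha)\subseteq X_D$ for all $\alpha\in D$. In that case $X_D=\bigcup_{\alpha\in D}\chi_\alpha(B_\alpha)$ is a simplicial subset. These are the subcomplexes, and (1) is clear.

For (2), start with a single index. Whenever $\alpha$ is present, adjoin the at most $\lambda$ indices $\beta$ for which $e_\beta$ meets $\chi_\alpha(A_\alpha)$. Countably many rounds give a closed set of cardinality at most $\lambda$.

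For (3), consider the continuous chain $X_D\cup X_\alpha$. Its step at $\alpha$ is an identity if $\alpha\in D$. Otherwise $e_\alpha$ is disjoint from $X_D\cup X_\alpha$, and the step is a pushout of $A_\alpha\to B_\alpha$.
\end{proof}

\begin{theorem}\label{thm:horns}
Let $I$ be a set of monomorphisms of simplicial sets. Suppose that $\varnothing\to NP$ belongs to $\cof(I)$ for every poset $P$ of finite height. Then every horn inclusion $\Lambda^n_k\to\Delta^n$ belongs to $\cof(I)$.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and $0\le k\le n$. Choose $\lambda$ as in Lemma \ref{lem:sub}, and disjoint sets $V_0,\dots,V_n$ as in Lemma \ref{lem:free}. Order their union $P$ by declaring $v<w$ when $v\in V_i$, $w\in V_j$ and $i<j$. By hypothesis there are an $I$-cell complex $X$ and maps
\[
NP\xrightarrow{\ s\ }X\xrightarrow{\ r\ }NP,\qquad rs=\id .
\]

Each tuple $y\in\prod_{j\ne i}V_j$ is an $(n-1)$-simplex of $NP$. Choose a subcomplex $X(y)$ of cardinality at most $\lambda$ that contains $s(y)$. Let $F_i(y)$ be the set of vertices of $r(X(y))$ that lie in $V_i$. Lemma \ref{lem:free} gives an $n$-simplex $x\colon\Delta^n\to NP$ such that
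\begin{equation}\label{eq:free}
x_i\text{ is not a vertex of }r\bigl(X(d_ix)\bigr),\qquad 0\le i\le n .
\end{equation}
Put $X'=\bigcup_{i\ne k}X(d_ix)$. The inclusion $X'\to X$ is in $\cof(I)$, and $sx$ maps $\Lambda^n_k$ into $X'$. We will show that the horn inclusion is a retract of $X'\to X$.

Define $\varphi\colon P\to[n]$ by $\varphi(x_j)=j$ and, for $v\in V_j\setminus\{x_j\}$, by
\[
\varphi(v)=\begin{cases}j+1&\text{if }j<k,\\ k&\text{if }j=k,\\ j-1&\text{if }j>k.\end{cases}
\]
The image of $V_j$ is $\{j,j+1\}$, $\{k\}$ or $\{j-1,j\}$ in these three cases, so $\varphi$ is monotone. We also write $\varphi$ for its nerve $NP\to\Delta^n$. Clearly $\varphi x=\id$.

We claim that if a simplex $\tau$ of $NP$ omits $x_i$ for some $i\ne k$, then $\varphi(\tau)$ lies in $\Lambda^n_k$. Suppose first that $i<k$. Let $m\le i$ be the least index such that $\tau$ omits $x_m$. Then
\[
\varphi^{-1}(m)=\{x_m\}\cup\bigl(V_{m-1}\setminus\{x_{m-1}\}\bigr),
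\]
where the second part is absent if $m=0$. If $m>0$, then $\tau$ contains $x_{m-1}$. Being a chain, it contains no other element of $V_{m-1}$. So in either case $\varphi(\tau)$ omits the vertex $m\ne k$, and lies in the horn. If $i>k$, the same argument applies with the greatest index $m$ such that $\tau$ omits $x_m$, and with $V_{m+1}$ in place of $V_{m-1}$.

By \eqref{eq:free} and the claim, $\varphi r$ maps $X'$ into $\Lambda^n_k$. We have obtained maps of pairs
\[
(\Delta^n,\Lambda^n_k)\xrightarrow{\ sx\ }(X,X')\xrightarrow{\ \varphi r\ }(\Delta^n,\Lambda^n_k)
\]
whose composite is the identity. Hence the horn inclusion is in $\cof(I)$.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $\C$ be a combinatorial cofibration class on $\sSet$. If every simplicial set, or just every nerve of a poset of finite height, is $\C$-cofibrant, then $\C$ is the class of all monomorphisms.
\end{corollary}

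\begin{proof}
Write $\C=\cof(I)$. By Theorem \ref{thm:mono}, $I$ consists of monomorphisms. By Theorem \ref{thm:horns}, every map in $\inj(I)$ is a Kan fibration. It is also a weak equivalence, so it lifts against all monomorphisms. Hence every monomorphism belongs to $\C$.
\end{proof}

\begin{remark}\label{rem:sharp}
It follows that the model structure of Proposition \ref{prop:sieves} is not cofibrantly generated, although it is proper and cartesian and all of its objects are cofibrant. So the word ``combinatorial'' cannot be removed from the corollary. Theorem \ref{thm:many} shows that the hypothesis on cofibrant objects cannot be removed either.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:mono} uses two facts about $\W$: it belongs to a left proper model structure whose cofibrations are the monomorphisms, and its members are homology isomorphisms. The proof of Corollary \ref{cor:unique} also uses that its members are weak homotopy equivalences. All three facts hold for the weak categorical equivalences \cite[Section 2.2.5]{htt}. So the Joyal model structure is likewise the only cofibrantly generated one with its weak equivalences in which every object is cofibrant.
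\end{remark}

\section{Fibrant objects and small cofibration classes}\label{sec:fibrant}

We continue to work in $\sSet$. Every Kan complex is fibrant for every cofibration class, and shrinking the class produces more fibrant objects. In this section we determine which objects arise in this way. We then show that a cofibration class can always be shrunk further.

We begin with a criterion for building small classes. Let $\mathcal P$ be the countable set of simplicial sets $\Sd^r\partial\Delta^n$ with $r,n\ge0$. For $P\in\mathcal P$, let $CP=P\star\Delta^0$ be the cone on $P$.

\begin{lemma}\label{lem:cones}
For each $P\in\mathcal P$, let $P\to K_P\to CP$ be a factorization of the inclusion with $K_P$ weakly contractible. Then every map with the right lifting property against all the maps $P\to K_P$ is a weak equivalence.
\end{lemma}

\begin{proof}
The lifting property is stable under pullback. By the simplicial form of Quillen's Theorem A \cite[Lemma 1.4.A]{waldhausen}, a map is a weak equivalence if its pullback to every simplex of the target is weakly contractible. So it suffices to show that $X$ is weakly contractible whenever $X\to\Delta^m$ has the lifting property.

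Let $g\colon P\to X$ be a map. The composite $P\to\Delta^m$ extends to $CP$, with the cone point going to the last vertex. So it extends to $K_P$, and therefore $g$ extends to $K_P$ as well. Taking $P=\varnothing$ shows that $X$ is nonempty. By simplicial approximation \cite[Section III.4]{gj}, every map from a sphere to $|X|$ is homotopic to the realization of some such $g$. It is thus null-homotopic.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $j$ be a map of simplicial sets. If the countable power $j^\omega$ is a weak equivalence, then so is $j^S$ for every set $S$.
\end{lemma}

\begin{proof}
Let $f\colon Z\to Z'$ be a map. By a \emph{problem} for $f$ we mean maps $u\colon\partial\Delta^n\to Z$ and $v\colon\Delta^n\to Z'$ with $v|_{\partial\Delta^n}=fu$. A \emph{solution} is an extension $w\colon\Delta^n\to Z$ of $u$, together with a homotopy from $fw$ to $v$ relative to $\partial\Delta^n$. A map of Kan complexes is a weak equivalence if and only if every problem has a solution \cite[Section 4]{di}.

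Since $\Ex$ preserves products, $\Ex^\infty(j^S)$ is the colimit of the maps $(\Ex^mj)^S$. Any problem or solution for it is defined at a finite stage $m$. Suppose that a problem defined at stage $m$ has no solution. Then for each $m'\ge m$ there is a coordinate $s_{m'}\in S$ at which it has no solution for $\Ex^{m'}j$. The coordinates $s_m,s_{m+1},\dots$ together give a problem for $(\Ex^mj)^\omega$ with no solution at any stage. This contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{thm:fibrant}
Let $X$ be a simplicial set, and let $j\colon X\to\widehat X=\Ex^\infty X$ be the canonical map. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is fibrant for some cofibration class;
\item[(ii)] $j^\omega\colon X^\omega\to\widehat X^\omega$ is a weak equivalence;
\item[(iii)] every cofibration class contains a cofibration class, generated by countably many maps, for which $X$ is fibrant.
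\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Assume (i). By Corollary \ref{cor:largest}, $j$ is a weak equivalence between fibrant objects of the given structure. In any model category, a product of such maps is a weak equivalence by Ken Brown's lemma. This gives (ii).

Now assume (ii), and let $\C$ be a cofibration class. Form the mapping path space
\[
Q=X\times_{\widehat X}\widehat X^{\Delta^1}
\]
using evaluation at $0$, and let $q\colon Q\to\widehat X$ be evaluation at $1$. The object $X$ is a retract of $Q$, and $\widehat X$ is fibrant for every cofibration class. So it suffices to find a countably generated cofibration class $\C'\subseteq\C$ for which $q$ is a trivial fibration.

\emph{Step 1: lifting against $q$ is invariant under homotopy.} Let $A\subseteq B$, and let $u\colon A\to Q$ and $v,v'\colon B\to\widehat X$ satisfy $v|_A=v'|_A=qu$. Suppose that there is a homotopy $h'$ from $v$ to $v'$ relative to $A$, and that the square $(u,v)$ has a diagonal. We claim that $(u,v')$ has one.

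The given diagonal is a map $\ell\colon B\to X$ with a homotopy $h$ from $j\ell$ to $v$, such that $(\ell,h)$ restricts to $u$ on $A$. The homotopies $h$ and $h'$ define a map $B\times\Lambda^2_1\to\widehat X$. On $A$ it extends to $A\times\Delta^2$, by composing $h|_A$ with the degeneracy $\Delta^2\to\Delta^1$ that identifies $1$ and $2$. Since $\widehat X$ is a Kan complex, these maps extend together to $B\times\Delta^2$. Restricting to the edge from $0$ to $2$ gives a homotopy from $j\ell$ to $v'$ that agrees with $h$ on $A$. Together with $\ell$, this is the required diagonal.

\emph{Step 2: construction of the generators.} Fix $P\in\mathcal P$. Let $S$ be the set of pairs $(u\colon P\to Q,\ v\colon CP\to\widehat X)$ with $qu=v|_P$. Put $Y=\widehat X^S$. The maps $v$ together define a map $CP\to Y$, and we form the pullback
\[
L=Q^S\times_YCP .
\]
The maps $u$ and the inclusion of $P$ in its cone define a map $P\to L$.

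The projection $L\to CP$ is a weak equivalence. To see this, form $L'=Y^{\Delta^1}\times_YCP$ using evaluation at $1$. Since $Y$ is a Kan complex, $L'\to CP$ is a trivial Kan fibration, and evaluation at $0$ gives a Kan fibration $L'\to Y\times CP$. The map $L\to L'$ is the pullback of $j^S\times CP$ along this fibration. It is a weak equivalence by Lemma \ref{lem:powers} and right properness.

Factor $P\to L$ as a map $c_P\colon P\to K_P$ in $\C$ followed by a weak equivalence. The composite $\pi\colon K_P\to L\to CP$ is a weak equivalence under $P$. By Lemma \ref{lem:cones} and Theorem \ref{thm:recognition}, the maps $c_P$ generate a cofibration class $\C'\subseteq\C$.

\emph{Step 3: $q$ lifts against each $c_P$.} Let $u\colon P\to Q$ and $v'\colon K_P\to\widehat X$ satisfy $v'c_P=qu$. By Theorem \ref{thm:mono}, $c_P$ is a monomorphism. Hence
\[
\pi^*\colon\widehat X^{CP}\longrightarrow\widehat X^{K_P}
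\]
is a weak equivalence between Kan fibrations over $\widehat X^P$. It therefore induces a weak equivalence between the fibres over $qu$. So there is a map $v$ with $(u,v)\in S$ and a homotopy from $v\pi$ to $v'$ relative to $P$. The square $(u,v\pi)$ has a diagonal, namely $K_P\to L\to Q^S$ followed by the projection with index $(u,v)$. By Step 1, the square $(u,v')$ has a diagonal too. This proves (iii).
\end{proof}

\begin{example}\label{ex:contractible}
Suppose that the identity of $X$ is joined to a constant map by a finite zigzag of simplicial homotopies. The same then holds for $X^\omega$. So $X^\omega$ and $\widehat X^\omega$ are both weakly contractible, and $X$ satisfies (ii). This applies to the path $0\to1\to\dots\to m$, regarded as a one-dimensional simplicial set, because collapsing its last edge is a simplicial deformation retraction.
\end{example}

\begin{example}
Suppose that $X$ has finitely many simplices in each degree, and that $\pi_n(X,x)$ is infinite for some $n\ge1$ and some vertex $x$. Then $X$ is fibrant for no cofibration class. Indeed, $\Ex^mX$ has finitely many $n$-simplices, so some $\alpha_m\in\pi_n(\widehat X,x)$ is not represented by one of them. If $j^\omega$ were a weak equivalence, the class $(\alpha_m)_m\in\pi_n(\widehat X^\omega)$ would be represented by an $n$-simplex of $\Ex^m(X^\omega)=(\Ex^mX)^\omega$ for a single $m$. This is impossible. In particular, no finite model of a sphere of positive dimension is ever fibrant.
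\end{example}

\begin{corollary}\label{cor:nomin}
Every cofibration class on $\sSet$ strictly contains a combinatorial cofibration class.
\end{corollary}

\begin{proof}
Given $\C$, choose a map $\partial\Delta^1\to J$ in $\C$ with $J$ weakly contractible. The two vertices of $\partial\Delta^1$ are joined in $J$ by a zigzag of edges, say of length $d$. Let $X$ be the path $0\to1\to\dots\to d+1$.

If $X$ were $\C$-fibrant, then $X\to\Delta^0$ would be a trivial fibration. The inclusion of the two ends of $X$ would then extend to $J$, and would join them by a zigzag of length $d$. So $X$ is not $\C$-fibrant. By Example \ref{ex:contractible} and Theorem \ref{thm:fibrant}, it is fibrant for some combinatorial cofibration class $\C'\subseteq\C$. Hence $\C'\ne\C$.
\end{proof}

\end{document}
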